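\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[unicode,hidelinks]{hyperref}

\allowdisplaybreaks[1]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\latG}{\mathcal G}
\newcommand{\mufl}{\mu_{\mathrm{fl}}}
\newcommand{\muKL}{\mu_{\mathrm{KL}}}
\newcommand{\bPhi}{\overline\Phi}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\boundary}{bd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
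\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{On covering radii and weighted lattice flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the lattice covering radius of a convex body from below by entropies along a weighted flag of lattice projections. We prove that the best such bound determines the covering radius in dimension $n$ up to a factor $O(\sqrt{\log n})$, and that this order is optimal. The Kannan--Lov\'asz bound, which uses one projection, can be off by a factor $\log n$. It follows that passing to the difference body decreases the covering radius by a factor at most $O(\sqrt{\log n})$. This proves a conjecture of Lian, Wang, and Xue and determines the order of Dadush's symmetrization parameter. We also obtain a Brunn--Minkowski inequality for all covering minima, with a coefficient independent of the number of summands. The main tool is a reverse hypercontractive inequality for Minkowski averages.
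\end{abstract}

\maketitle

\section{Introduction}

The basic obstruction to a lattice covering is a lack of volume, either in the whole space or in a lattice projection. Kannan and Lov\'asz~\cite{KL} showed that the best obstruction of this kind determines the covering radius of an $n$-dimensional convex body up to a factor $n$. Reis and Rothvoss~\cite{RR} reduced the factor to $O(\log^3n)$, and Letwin, Reis, and Rothvoss~\cite[Corollary~1.3]{LRR} to $O(\log^{3/2}n)$. A simplex from~\cite{KL} shows that the factor is at least $\log n$, which is the order predicted by the subspace flatness conjecture. On the side of sufficient conditions, Xue~\cite{Xue} studied the radius needed to fit the simplices of a Kuhn triangulation, and found that it can exceed the covering radius by a factor of order $\sqrt n$. We show that the barrier $\log n$ disappears when a chain of projections is used at once, and we find the exact order of the remaining gap.

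Let $K\subset\R^n$ be a convex body and $\Lambda\subset\R^n$ a full-rank lattice with dual $\Lambda^*$. The covering radius is $\mu(K,\Lambda)=\min\{t>0:tK+\Lambda=\R^n\}$. Write $\latG(\Lambda^*)$ for the family of subspaces spanned by vectors of $\Lambda^*$, and $\pi_E$ for the orthogonal projection onto $E$. For $E\in\latG(\Lambda^*)$, the set $\pi_E\Lambda$ is a lattice with dual $\Lambda^*\cap E$. The covering minima and the Kannan--Lov\'asz parameter are
$$\mu_i(K,\Lambda)=\sup_{\dim E=i}\mu(\pi_EK,\pi_E\Lambda),\qquad \muKL(K,\Lambda)=\sup_{E\ne\{0\}}\left(\frac{\det(\pi_E\Lambda)}{\vol(\pi_EK)}\right)^{1/\dim E},$$
where $E$ ranges over $\latG(\Lambda^*)$.

Call a random vector $X$ in $\R^n$ \emph{admissible} if it is bounded and has a density with finite differential entropy $h(X)$. For $E\in\latG(\Lambda^*)$, put
$$h_X(E)=h(\pi_EX)-\log\det(\pi_E\Lambda),\qquad h_X(\{0\})=0.$$
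A \emph{weighted flag} is a formal sum $w=\sum_{j=1}^kc_j[E_j]$, where $c_j>0$ and $\{0\}\ne E_1\subsetneq\cdots\subsetneq E_k$ belong to $\latG(\Lambda^*)$. The empty sum $w=0$ is allowed. Set
$$|w|=\sum_jc_j\dim E_j,\qquad h_X(w)=\sum_jc_jh_X(E_j),\qquad \Psi_w(K)=\sup_Xh_X(w),$$
with the supremum over admissible vectors taking values in $K$. The \emph{flag parameter} is
\begin{equation}\label{eq:flag-parameter}
    \mufl(K,\Lambda)=\sup_{w\ne0}\exp\bigl(-\Psi_w(K)/|w|\bigr).
\end{equation}
The number $\Psi_w(K)$ is given by an explicit iterated integral over $K$ (Lemma~\ref{lem:sections}). Flags with one subspace give exactly $\muKL$, and one has $\muKL\le\mufl\le\mu$. Our main result reverses the last inequality.

\begin{theorem}\label{thm:flag}
There are absolute constants $c,C>0$ such that every convex body $K\subset\R^n$ and full-rank lattice $\Lambda$ satisfy
\begin{equation}\label{eq:main}
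    \mufl(K,\Lambda)\le\mu(K,\Lambda)\le C\sqrt{\log(2n)}\,\mufl(K,\Lambda),
\end{equation}
whereas in every dimension some pair satisfies $\mu(K,\Lambda)\ge c\sqrt{\log(2n)}\,\mufl(K,\Lambda)$.
\end{theorem}

In particular, if $K$ carries an admissible vector with $h_X(E)\ge0$ for all $E\in\latG(\Lambda^*)$, then the lattice translates of $C\sqrt{\log(2n)}\,K$ cover $\R^n$. Since $\mufl$ can be much larger than $\muKL$, the theorem does not settle the subspace flatness conjecture. Its factor, however, is smaller than any that a comparison with $\muKL$ can give, and this is needed for the following application.

Dadush~\cite{Dadush} introduced the symmetrization parameter
$$C_{\mathrm{sym}}(n)=\sup_{K,\Lambda}\frac{\mu(K,\Lambda)}{\mu(K-K,\Lambda)},$$
and Reis and Rothvoss~\cite{RR} recorded the question of its growth. Lian, Wang, and Xue~\cite{LWX} proved $c\sqrt{\log n}\le C_{\mathrm{sym}}(n)\le C\log n$ for $n\ge2$. They conjectured that the lower bound has the correct order \cite[Conjecture~4.1]{LWX}, and noted that this was open even for simplices. The second theorem proves their conjecture and treats Minkowski sums at the same time.

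\begin{theorem}\label{thm:symmetrization}
There is an absolute constant $C$ such that, for all convex bodies $K_1,\ldots,K_m\subset\R^n$, every full-rank lattice $\Lambda$, and $1\le i\le n$,
\begin{equation}\label{eq:sums}
    \frac{C\sqrt{\log(2i)}}{\mu_i(K_1+\cdots+K_m,\Lambda)}\ge\sum_{j=1}^m\frac1{\mu_i(K_j-K_j,\Lambda)}\ge\sum_{j=1}^m\frac1{\mu_i(K_j,\Lambda)}.
\end{equation}
In particular, every convex body $K\subset\R^n$ satisfies
$$\mu(K,\Lambda)\le C\sqrt{\log(2n)}\,\mu(K-K,\Lambda).$$
Thus $C_{\mathrm{sym}}(n)=\Theta(\sqrt{\log n})$.
\end{theorem}

The outer terms of~\eqref{eq:sums} form a Brunn--Minkowski inequality with coefficient $1/(C\sqrt{\log(2i)})$. For two planar bodies, the sharp coefficient $3/4$ was found by Codenotti, Freyer, and Krivoku\'ca \cite[Theorem~3.4]{CFK}, and Xue \cite[Proposition~3.4]{Xue} treated two bodies and $i\le2$ in every dimension. For $m$ summands, monotonicity gives the coefficient $1/m$, and the estimate of~\cite{LRR} gives $c/\log^{3/2}(2i)$.

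To prove Theorem~\ref{thm:flag}, we find a lattice point in $K$ by fixing its image in one projection and continuing in the corresponding section. There may be $n$ such steps, so a constant dilation at each step is too expensive. We control all steps by one potential, a smoothed version of $\mufl^{\,q}$ with $q$ of order $\log n$. Its expectation does not increase if the random choice of the section is damped by a factor of order $q^{-1/2}$. This damping is the only loss that depends on the dimension. Two recent theorems allow us to make the damped choice at a lattice point: the log-concave lattice lift of~\cite{LRR} and the resolution of the Kannan--Lov\'asz--Simonovits conjecture~\cite{BKL,BK}.

Section~\ref{sec:basic} contains the elementary properties of the flag parameter. Section~\ref{sec:hyper} introduces the potential and proves the reverse hypercontractive inequality. Section~\ref{sec:rounding} proves the upper bound in~\eqref{eq:main}. The last section completes both theorems and gives an application to abelian Cayley graphs.

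\section{Basic properties}\label{sec:basic}

All definitions apply in any Euclidean space with a full-rank lattice. We omit the lattice from the notation when it is clear. The zero space has only the weighted flag $w=0$.

\subsection{Entropy along a flag}

If $u_1,\ldots,u_d$ is a basis of $\Lambda^*\cap E$, then $h_X(E)$ is the entropy of $(\langle u_1,X\rangle,\ldots,\langle u_d,X\rangle)$. For admissible $X$, boundedness and the inequality $h(X)\le h(\pi_EX)+h(\pi_{E^\perp}X)$ give
\begin{equation}\label{eq:height}
    h_X(E)\ge\log\det(\Lambda^*\cap E)-C_X,
\end{equation}
where $C_X$ does not depend on $E$. In particular, all these entropies are finite.

A \emph{frame} is an ordered tuple $u=(u_1,\ldots,u_n)$ of independent vectors of $\Lambda^*$. Put $E_I=\lin\{u_i:i\in I\}$ and $[i]=\{1,\ldots,i\}$. Each $x\in[0,\infty)^n$ defines the weighted flag
$$w(u,x)=\int_0^\infty\bigl[E_{\{i:\,x_i\ge t\}}\bigr]\,dt,$$
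where the zero subspace is discarded. Every weighted flag $w$ has this form. The numbers $x_i$ are determined by $w$ up to order. We call them its \emph{weights}; their sum is $|w|$. Two flags in a vector space over $\mathbb Q$ have a common adapted basis, so any two weighted flags can be written with the same frame. The \emph{increments} of $X$ along $u$ are the numbers $h_X(E_{[i]})-h_X(E_{[i-1]})$.

The first lemma is the greedy description of the Lov\'asz extension of a submodular function~\cite{Lovasz}.

\begin{lemma}\label{lem:greedy}
Let $X$ be admissible, with increments $s_1,\ldots,s_n$ along $u$. Then
$$h_X(w(u,x))\ge\sum_{i=1}^nx_is_i\qquad(x\in[0,\infty)^n),$$
with equality if $x_1\ge\cdots\ge x_n$. Moreover, $x\mapsto\Psi_{w(u,x)}(K)$ is convex.
\end{lemma}
\begin{proof}
For $E,F\in\latG(\Lambda^*)$, extend a basis of $\Lambda^*\cap E\cap F$ to bases of $\Lambda^*\cap E$ and $\Lambda^*\cap F$. Their union is a basis of a sublattice of $\Lambda^*\cap(E+F)$ of some finite index $\ell$. The corresponding coordinates of $X$ have entropy $h_X(E+F)+\log\ell$. Submodularity of entropy therefore gives
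$$h_X(E+F)+h_X(E\cap F)\le h_X(E)+h_X(F).$$
For $i\in I$, it follows that $h_X(E_{I\cap[i]})-h_X(E_{I\cap[i-1]})\ge s_i$. Hence $h_X(E_I)\ge\sum_{i\in I}s_i$, with equality for initial segments $I$. Integration over $t$ proves the first assertion. Applying it to all reorderings of $u$ shows that $h_X(w(u,x))$ is a maximum of linear functions of $x$. Taking the supremum over $X$ preserves convexity.
\end{proof}

The next lemma uses Knothe's triangular coupling~\cite{Knothe}. It will be essential that the weights need not be ordered.

\begin{lemma}\label{lem:knothe}
Let $X$ and $Y$ be admissible vectors in convex bodies $K$ and $H$, with increments $a_i$ and $b_i$ along $u$. For $\alpha,\beta>0$ and every $x\in[0,\infty)^n$,
$$\Psi_{w(u,x)}(\alpha K+\beta H)\ge\sum_{i=1}^nx_i\log(\alpha e^{a_i}+\beta e^{b_i}).$$
\end{lemma}
\begin{proof}
Take coordinates from a basis of $\Lambda^*$ whose first $i$ vectors span $E_{[i]}$ for every $i$. Then $a_i=h(X_i\mid X_1,\ldots,X_{i-1})$. A bounded real variable has a density exactly when its quantile function $\tau$ satisfies $\tau'>0$ almost everywhere, and its entropy is then $\int_0^1\log\tau'$.

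Let $\xi$ be uniform on $(0,1)^n$. Successive conditional quantile functions realize $X=\tau(\xi)$ and $Y=\widetilde\tau(\xi)$, where the $i$th components depend only on $\xi_1,\ldots,\xi_i$ and increase strictly in $\xi_i$. Thus $a_i=\Ex\log\partial_i\tau_i(\xi)$ and $b_i=\Ex\log\partial_i\widetilde\tau_i(\xi)$. The vector $Z=\alpha\tau(\xi)+\beta\widetilde\tau(\xi)$ lies in $\alpha K+\beta H$, and $(Z_1,\ldots,Z_{i-1})$ and $(\xi_1,\ldots,\xi_{i-1})$ determine each other. Its $i$th increment is therefore
$$\Ex\log\bigl(\alpha\,\partial_i\tau_i(\xi)+\beta\,\partial_i\widetilde\tau_i(\xi)\bigr)\ge\log(\alpha e^{a_i}+\beta e^{b_i}),$$
by convexity of $(a,b)\mapsto\log(\alpha e^a+\beta e^b)$. In particular, $Z$ is admissible. Apply Lemma~\ref{lem:greedy} to $Z$.
\end{proof}

\begin{proposition}\label{prop:basic}
The functional $\Psi_w$ is increasing under inclusion and concave under Minkowski combinations, and
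\begin{equation}\label{eq:scaling}
    \Psi_w(tK+z)=\Psi_w(K)+|w|\log t\qquad(t>0,\ z\in\R^n).
\end{equation}
Furthermore, $\muKL(K)\le\mufl(K)\le\mu(K)$ and
\begin{equation}\label{eq:flag-operations}
    \frac1{\mufl(K+H)}\ge\frac1{\mufl(K)}+\frac1{\mufl(H)},\qquad \mufl(K)\le4\,\mufl(K-K).
\end{equation}
\end{proposition}
\begin{proof}
Monotonicity and~\eqref{eq:scaling} follow from the definition. For $w\ne0$, write $w=w(u,x)$ with nonincreasing weights. Lemmas~\ref{lem:greedy} and~\ref{lem:knothe}, and Jensen's inequality with the probabilities $x_i/|w|$, give
$$e^{\Psi_w(K+H)/|w|}\ge e^{\Psi_w(K)/|w|}+e^{\Psi_w(H)/|w|}.$$
Together with~\eqref{eq:scaling}, this implies concavity. Taking infima over $w$ proves the first inequality in~\eqref{eq:flag-operations}.

The bound $h(\pi_EX)\le\log\vol(\pi_EK)$ gives $\muKL\le\mufl$. If $K+\Lambda=\R^n$, let $X$ be uniform on a Borel fundamental domain contained in $K$. Then $\pi_EX$ is uniform modulo $\pi_E\Lambda$, so its density is at most $1/\det(\pi_E\Lambda)$ and $h_X(E)\ge0$. Hence $\Psi_w(K)\ge0$ for all $w$. By scaling, $\mufl\le\mu$.

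The last inequality is an entropy version of the Rogers--Shephard inequality~\cite{RS}. Let $X$ be admissible in $K-K$, and write $X=Y-Z$ with $Y,Z\in K$ measurable functions of $X$. Let $U$ be admissible in $K$ and independent of $X$. Then $Y'=(Y+U)/2$ and $Z'=(Z+U)/2$ are admissible vectors in $K$ with $Y'-Z'=X/2$. For $E\in\latG(\Lambda^*)$,
\begin{align*}
    h(\pi_EY')+h(\pi_EZ')&\ge h(\pi_EY',\pi_EZ')=h(\pi_EX/2)+h(\pi_EY'\mid\pi_EX)\\
    &\ge h(\pi_EX/2)+h(\pi_EU/2).
\end{align*}
Summing along $w$ gives $2\Psi_w(K)\ge h_X(w)+h_U(w)-|w|\log4$. Taking suprema over $X$ and $U$, we obtain $\Psi_w(K-K)\le\Psi_w(K)+|w|\log4$.
\end{proof}

\subsection{Sections}

Fix a nonzero $E\in\latG(\Lambda^*)$ and put
$$L=E^\perp,\qquad P=\pi_EK,\qquad K_y=(K-y)\cap L\quad(y\in\interior P).$$
Each $K_y$ is a convex body in $L$. We always equip $L$ with the lattice $\Lambda\cap L$, whose dual is $\pi_L\Lambda^*$. Convexity of $K$ gives
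\begin{equation}\label{eq:section-convexity}
    K_{(1-\theta)y+\theta y'}\supset(1-\theta)K_y+\theta K_{y'}\qquad(0\le\theta\le1).
\end{equation}
Suppose that $P$ contains the ball of radius $r$ about $y$, for some norm on $E$, and that $\theta=\|y'-y\|/r<1$. Then $y'=(1-\theta)y+\theta z$ with $z\in P$, so
\begin{equation}\label{eq:nearby}
    K_{y'}\text{ contains a translate of }(1-\theta)K_y.
\end{equation}

Let $v=\sum_jc_j[F_j]$ be a weighted flag in $L$, and let $a>0$ be at least its largest weight $\sum_jc_j$. Define
$$(a,v)=\Bigl(a-\sum_jc_j\Bigr)[E]+\sum_jc_j[E+F_j].$$
This is a weighted flag in $\R^n$. Its weights are those of $v$ together with $\dim E$ copies of $a$. From now on, Lebesgue measure on a subspace $F\in\latG(\Lambda^*)$ is normalized so that $\pi_F\Lambda$ has covolume one. We write $\Ent(\nu'\mid\nu)$ for relative entropy.

\begin{lemma}\label{lem:sections}
The function $y\mapsto\Psi_v(K_y)$ is concave, bounded above, and integrable on $\interior P$, and
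\begin{equation}\label{eq:recursion}
    \Psi_{(a,v)}(K)=a\log\int_Pe^{\Psi_v(K_y)/a}\,dy.
\end{equation}
Let $\nu$ be the probability measure on $P$ with density proportional to the integrand. If $X$ is admissible in $K$ and $\pi_EX$ has law $\nu'$, then
\begin{equation}\label{eq:deficit}
    h_X((a,v))\le\Psi_{(a,v)}(K)-a\Ent(\nu'\mid\nu).
\end{equation}
\end{lemma}
\begin{proof}
Concavity follows from~\eqref{eq:section-convexity} and Proposition~\ref{prop:basic}. The sections lie in a fixed ball, and $K_y$ contains a ball of radius $c_K\dist(y,\boundary P)$ for some $c_K>0$. By~\eqref{eq:scaling}, this gives the upper bound and integrability.

Let $X_y$ have the conditional law of $\pi_LX$ given $\pi_EX=y$. It is admissible in $K_y$ for $\nu'$-almost every $y$. We have $\det(\Lambda^*\cap(E+F_j))=\det(\Lambda^*\cap E)\det(\pi_L\Lambda^*\cap F_j)$. Writing $\mathcal I$ for the integral in~\eqref{eq:recursion}, we obtain from the chain rule
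\begin{align*}
    h_X((a,v))&=a\,h_X(E)+\int h_{X_y}(v)\,d\nu'(y)\\
    &\le a\,h_X(E)+\int\Psi_v(K_y)\,d\nu'(y)=a\log\mathcal I-a\Ent(\nu'\mid\nu).
\end{align*}
To approach $a\log\mathcal I$, let $\nu'$ be $\nu$ conditioned on a large compact subset of $\interior P$. A slightly shrunken copy of $K_{y_0}$ lies in $K_y$ for all $y$ near $y_0$. We may therefore split the compact set into finitely many pieces and use one nearly optimal law for $X_y$ on each piece. The resulting vectors $X$ are admissible, which proves both formulas.
\end{proof}

\section{Reverse hypercontractivity}\label{sec:hyper}

Fix $q>0$. Put $\sigma(x)=x-x\log x$, with $\sigma(0)=0$. For a weighted flag $w$ with weights $x_i$, let $S(w)=\sum_i\sigma(x_i)$. We define the potential of a convex body $K$, and that of a random convex body $\mathbf K$, by
$$\Phi(K)=\sup_w\bigl(S(w)-q\Psi_w(K)\bigr),\qquad \bPhi(\mathbf K)=\sup_w\bigl(S(w)-q\,\Ex\Psi_w(\mathbf K)\bigr).$$
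For example, an interval of length $\ell$ with the lattice $\Z$ has $\Phi=\ell^{-q}$, and a random interval has $\bPhi=\exp(-q\,\Ex\log\ell)$. In dimension zero, both potentials vanish.

\begin{lemma}\label{lem:potential}
The potential $\Phi$ is decreasing under inclusion and convex under Minkowski combinations. In dimension $n\ge1$,
$$\Phi(tK+z)=t^{-q}\Phi(K),\qquad 0<\Phi(K)\le n\,\mufl(K)^q.$$
\end{lemma}
\begin{proof}
Monotonicity and convexity follow from Proposition~\ref{prop:basic}. For $s>0$,
\begin{equation}\label{eq:weight-scaling}
    S(sw)=sS(w)-|w|\,s\log s,\qquad \Psi_{sw}=s\Psi_w.
\end{equation}
Taking $s=t^{-q}$ and using~\eqref{eq:scaling} gives the scaling identity. Taking $s$ small gives positivity. Finally, $-\Psi_w(K)\le|w|\log\mufl(K)$, and $\max_{x\ge0}(\sigma(x)+x\log b)=b$ for $b>0$.
\end{proof}

In general, $\Ex\Phi(\mathbf K)$ is much larger than $\bPhi(\mathbf K)$. Negative moments are sensitive to rare small bodies, and the flag may be chosen after the body is known. We show that Minkowski averaging removes both effects. For a family of convex bodies $K(\varepsilon)$ indexed by $\varepsilon\in\{-1,1\}^m$, define
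$$T_\rho K(\varepsilon)=\sum_{\eta\in\{-1,1\}^m}\Biggl(\prod_{j=1}^m\frac{1+\rho\varepsilon_j\eta_j}2\Biggr)K(\eta).$$
The same formula defines $T_\rho$ on vector-valued functions. For intervals, the following theorem is a case of Borell's reverse hypercontractive inequality~\cite{Borell}. The scalar estimate and the induction in its proof are the usual ones; compare~\cite{MORSS}.

\begin{theorem}\label{thm:hyper}
Let $0<\rho\le(1+q)^{-1/2}$, and let $\varepsilon$ be uniform on $\{-1,1\}^m$. Every family of convex bodies $K(\varepsilon)\subset\R^n$ satisfies
$$\Ex\,\Phi(T_\rho K(\varepsilon))\le\bPhi(K(\varepsilon)).$$
\end{theorem}
\begin{proof}
First, for $|z|<1$,
$$\tfrac12(1+\rho z)^{-q}+\tfrac12(1-\rho z)^{-q}\le(1-z^2)^{-q/2}.$$
Indeed, both sides are power series in $z^2$ with positive coefficients, and the ratio of the coefficients of $z^{2k}$ is $\prod_{j=0}^{k-1}\rho^2(q+1+2j)/(1+2j)\le1$. For $a,b\in\R$, put $g_\pm=\frac{1\pm\rho}2e^a+\frac{1\mp\rho}2e^b$. The choice $z=(e^a-e^b)/(e^a+e^b)$ gives $\frac12(g_+^{-q}+g_-^{-q})\le e^{-q(a+b)/2}$. If $x^\pm\ge0$ have mean $x$, the log-sum inequality now yields
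\begin{equation}\label{eq:scalar}
    \frac12\sum_\pm\bigl(\sigma(x^\pm)-qx^\pm\log g_\pm\bigr)\le\sigma(x)+x\log\frac{g_+^{-q}+g_-^{-q}}2\le\sigma(x)-qx\,\frac{a+b}2.
\end{equation}

Second, let $w^+$ and $w^-$ be any two weighted flags. Write $w^\pm=w(u,x^\pm)$ with a common frame, ordered so that $x=(x^++x^-)/2$ is nonincreasing, and put $w=w(u,x)$. We claim that all convex bodies $K,H$ satisfy
\begin{equation}\label{eq:two-point}
    \frac12\sum_\pm\Bigl(S(w^\pm)-q\Psi_{w^\pm}\bigl(\tfrac{1\pm\rho}2K+\tfrac{1\mp\rho}2H\bigr)\Bigr)\le S(w)-q\,\frac{\Psi_w(K)+\Psi_w(H)}2.
\end{equation}
Take admissible $X$ in $K$ and $Y$ in $H$, with increments $a_i$ and $b_i$ along $u$. Apply Lemma~\ref{lem:knothe} with the weights $x^+$ and $x^-$, and then~\eqref{eq:scalar} for each $i$. The left side of~\eqref{eq:two-point} is at most
$$S(w)-q\sum_ix_i\frac{a_i+b_i}2=S(w)-q\,\frac{h_X(w)+h_Y(w)}2,$$
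where we used the equality case of Lemma~\ref{lem:greedy}. Optimizing over $X$ and $Y$ proves the claim.

We finish by induction on $m$, the case $m=0$ being an identity. Write $\varepsilon=(\varepsilon',\varepsilon_m)$ and
$$K^\pm(\varepsilon')=\tfrac{1\pm\rho}2K(\varepsilon',1)+\tfrac{1\mp\rho}2K(\varepsilon',-1).$$
Since $T_\rho K(\varepsilon',\pm1)=T_\rho K^\pm(\varepsilon')$, the induction hypothesis gives
$$\Ex\,\Phi(T_\rho K(\varepsilon))\le\tfrac12\bPhi(K^+(\varepsilon'))+\tfrac12\bPhi(K^-(\varepsilon')).$$
The flag $w$ in~\eqref{eq:two-point} depends only on $w^+$ and $w^-$. We may thus apply~\eqref{eq:two-point} to $K(\varepsilon',1)$ and $K(\varepsilon',-1)$, average over $\varepsilon'$, and take the supremum over $w^\pm$. This bounds the last expression by $\bPhi(K(\varepsilon))$.
\end{proof}

We need the Gaussian form of the theorem for the sections $K_y$ of Section~\ref{sec:basic}. Let $W$ and $W'$ be independent standard Brownian motions in $\R^d$ on $[0,2]$. The Ornstein--Uhlenbeck operator acts on integrable functionals $Y=Y(W)$ by
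$$U_\rho Y=\Ex\bigl[Y\bigl(\rho W+\sqrt{1-\rho^2}\,W'\bigr)\bigm|W\bigr].$$

\begin{proposition}\label{prop:gaussian-hyper}
Let $D\subset\interior P$ be compact and convex, let $Y=Y(W)$ take values in $D$, and let $0<\rho\le(1+q)^{-1/2}$. Then $y\mapsto\Phi(K_y)$ is convex and continuous on $D$, and
\begin{equation}\label{eq:gaussian-hyper}
    \Ex\,\Phi(K_{U_\rho Y})\le\bPhi(K_Y).
\end{equation}
\end{proposition}
\begin{proof}
Convexity and continuity follow from \eqref{eq:section-convexity}, \eqref{eq:nearby}, and Lemma~\ref{lem:potential}. By~\eqref{eq:nearby}, the functions $y\mapsto\Psi_v(K_y)/|v|$, $v\ne0$, have a common Lipschitz constant on $D$. They have the common lower bound $-\log\sup_{y\in D}\mu(K_y)$. Since $S(v)/|v|\to-\infty$ as $|v|\to\infty$, the supremum defining $\bPhi(K_Y)$ may be restricted to $|v|\le C'$, with $C'$ independent of $Y$. Hence $\bPhi(K_Y)$ is a weakly continuous function of the law of $Y$ on $D$.

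For $Y:\{-1,1\}^m\to D$, inclusion~\eqref{eq:section-convexity} and Theorem~\ref{thm:hyper} give~\eqref{eq:gaussian-hyper} with $T_\rho$ in place of $U_\rho$. Next, let $Y$ be a Lipschitz function of finitely many disjoint increments of $W$. Replace each Gaussian coordinate by a normalized sum of $m$ independent signs. By the central limit theorem, the laws of the resulting functions $Y_m$ and $T_\rho Y_m$ converge to those of $Y$ and $U_\rho Y$. This proves~\eqref{eq:gaussian-hyper} for such $Y$. These functionals are $L^1$-dense among all $D$-valued ones, and $U_\rho$ is an $L^1$-contraction, so the general case follows.
\end{proof}

\section{Rounding in a projection}\label{sec:rounding}

We first choose a projection and a log-concave measure on it. We then replace the damped measure by a lattice point, at almost no cost in the potential.

\subsection{The choice of the projection}

A maximizing flag for $\Phi$ plays the role that the canonical filtration of a Euclidean lattice plays in~\cite{RR}.

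\begin{proposition}\label{prop:projection}
Let $K$ have positive dimension. There are a nonzero $E\in\latG(\Lambda^*)$ and a random vector $X$ with a log-concave density on $\pi_EK$ such that
\begin{align}
    h_X(F)&\ge-\frac{\dim F}q\log\Phi(K)\qquad(F\in\latG(\Lambda^*),\ F\subset E),\label{eq:base}\\
    \bPhi(K_X)&\le\Phi(K).\label{eq:fibers}
\end{align}
\end{proposition}
\begin{proof}
Put $J(w)=S(w)-q\Psi_w(K)$. We first show that $J$ attains its supremum. Write the members of a maximizing sequence as $w_k=\sum_{j}c_{j,k}[E_{j,k}]$, with complete flags and $c_{j,k}\ge0$. By~\eqref{eq:height}, applied to one fixed admissible vector in $K$,
$$J(w_k)\le S(w_k)+C'|w_k|-q\sum_jc_{j,k}\log\det(\Lambda^*\cap E_{j,k}).$$
Only finitely many members of $\latG(\Lambda^*)$ have determinant below a given bound. It follows that the coefficients $c_{j,k}$ are bounded. Pass to a subsequence on which they converge and on which, for each $j$, either $E_{j,k}$ is constant or its determinant tends to infinity. In the second case $c_{j,k}\to0$. Let $w$ consist of the constant subspaces with their limiting coefficients. For every admissible $Z$, estimate~\eqref{eq:height} gives $\liminf_kh_Z(w_k)\ge h_Z(w)$. Hence $\liminf_k\Psi_{w_k}(K)\ge\Psi_w(K)$. Since $S(w_k)\to S(w)$, the flag $w$ maximizes $J$.

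By~\eqref{eq:weight-scaling}, the derivative of $J(sw)$ at $s=1$ is $J(w)-|w|$. Thus $|w|=\Phi(K)>0$. Let $E$ be the smallest subspace of $w$, and let $a\le\Phi(K)$ be the largest weight. Then $w=(a,v)$, where all weights of $v$ are strictly smaller than $a$. Let $X$ have the law $\nu$ from Lemma~\ref{lem:sections}, which is log-concave.

To prove~\eqref{eq:base}, let $F\ne\{0\}$ and let $f$ be the density of $\pi_FX$. It is bounded and has compact support. Every admissible $Z$ in $K$ satisfies $h_Z(F)\le-\Ex\log f(\pi_FZ)$. If $\pi_EZ$ has law $\nu'$, then~\eqref{eq:deficit} and the Gibbs variational principle give, for $0<s<a$,
\begin{align*}
    h_Z(w+s[F])&\le\Psi_w(K)-a\Ent(\nu'\mid\nu)-s\int\log f(\pi_Fy)\,d\nu'(y)\\
    &\le\Psi_w(K)+a\log\int_Ff^{1-s/a}.
\end{align*}
Consequently $\Psi_{w+s[F]}(K)\le\Psi_w(K)+s\,h_X(F)+o(s)$ as $s\downarrow0$. Also
$$S(w+s[F])=S(w)-s\dim F\log a+o(s).$$
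Maximality of $w$ gives $q\,h_X(F)\ge-\dim F\log a$, which implies~\eqref{eq:base}.

To prove~\eqref{eq:fibers}, let $v'$ be any weighted flag in $E^\perp$. Write $v=w(u,x)$ and $v'=w(u,x')$ with a common frame, and put $v_s=w(u,(1-s)x+sx')$. For small $s>0$, its weights are below $a$. Formula~\eqref{eq:recursion} and the convexity in Lemma~\ref{lem:greedy} give
\begin{align*}
    \Psi_{(a,v_s)}(K)&\le a\log\int_Pe^{((1-s)\Psi_v(K_y)+s\Psi_{v'}(K_y))/a}\,dy\\
    &=\Psi_w(K)+s\,\Ex\bigl(\Psi_{v'}(K_X)-\Psi_v(K_X)\bigr)+o(s).
\end{align*}
We may differentiate under the integral because both functions of $y$ are integrable and bounded above. Since $\sigma$ is concave, $S((a,v_s))\ge S(w)+s(S(v')-S(v))$. Maximality of $w$ now gives
$$S(v')-q\,\Ex\Psi_{v'}(K_X)\le S(v)-q\,\Ex\Psi_v(K_X).$$
Thus $v$ attains $\bPhi(K_X)$. Scaling $v$ as above shows that $\bPhi(K_X)=|v|\le|w|=\Phi(K)$.
\end{proof}

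\subsection{Two Gaussian comparisons}

Let $G$ be a standard Gaussian vector in $\R^d$. Suppose that $\Gamma\subset\R^d$ is a full-rank lattice and that all nonzero sublattices of $\Gamma^*$ have determinant at least one. Letwin, Reis, and Rothvoss \cite[Theorem~1.1]{LRR} prove that there is a symmetric random vector $Z$, uniform modulo $\Gamma$, with a smooth positive density $p$ satisfying $\nabla^2(-\log p)\succeq(2\pi/e)I$. We use their resulting covering bound in the following functional form.

\begin{lemma}\label{lem:lift}
For such a lattice $\Gamma$, every $z\in\R^d$, and every convex Lipschitz function $f$,
$$\inf_{x\in z+\Gamma}f(x)\le\Ex f(2G).$$
\end{lemma}
\begin{proof}
Since $z-Z$ is also uniform modulo $\Gamma$, we can couple $Z$ with a copy $Z'$ so that $Z+Z'\in z+\Gamma$. Harg\'e's theorem~\cite{Harge} gives $\Ex g(Z)\le\Ex g(\sqrt{e/(2\pi)}\,G)$ for convex $g$. Hence
\begin{equation*}
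    \Ex f(Z+Z')\le\Ex f(2Z)\le\Ex f\bigl(\sqrt{2e/\pi}\,G\bigr)\le\Ex f(2G).\qedhere
\end{equation*}
\end{proof}

A random vector is isotropic if it has mean zero and identity covariance. The Kannan--Lov\'asz--Simonovits conjecture, whose proof can be found in~\cite{BKL,BK}, states that there is an absolute constant $C_P$ such that
\begin{equation}\label{eq:kls}
    \Var g(X)\le C_P\,\Ex\|\nabla g(X)\|_2^2
\end{equation}
for every isotropic log-concave $X$ and every locally Lipschitz $g$. Put $\gamma=1/(4+4C_P)$.

The next lemma finds a Gaussian inside the damped version of $X$. It uses Eldan's stochastic localization~\cite{Eldan}; see~\cite{KlartagLehec} for the standard facts recalled in the proof. Comparing this process with a Gaussian goes back to Eldan and Lehec~\cite{EldanLehec}, and the trace estimate is that of Ahlswede and Winter~\cite{AW}.

\begin{lemma}\label{lem:localization}
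Let $X$ be a bounded isotropic log-concave vector in $\R^d$. There is a standard Brownian motion $W$ on $[0,2]$, coupled with $X$, such that $M=\Ex[X\mid W]$ has the following property. If $N\ge2$ is an integer, $\rho=N^{-1/2}$, and $f$ is convex and $\lambda$-Lipschitz, then
$$\Ex f(\gamma\rho G)\le\Ex f(U_\rho M)+\lambda d\,e^{-\gamma N/8}.$$
\end{lemma}
\begin{proof}
Let $\theta_t$ be the sum of $tX$ and an independent Brownian motion. Given $(\theta_s)_{s\le t}$, the law of $X$ is tilted by the factor $\exp(\langle\theta_t,x\rangle-t\|x\|_2^2/2)$. Denote its mean by $a_t=a(t,\theta_t)$ and its covariance by $A_t=\nabla_\theta a(t,\theta_t)$. The process $W_t=\theta_t-\int_0^ta_s\,ds$ is a Brownian motion generating the same filtration as $\theta$, and
$$M=a_2=\int_0^2A_t\,dW_t,\qquad 0\preceq A_t\preceq I/t,$$
where the last bound is the Brascamp--Lieb inequality.

By~\eqref{eq:kls} and tensorization, $\theta_t$ satisfies the Poincar\'e inequality with constant $t^2C_P+t$. For a unit vector $\xi$, it follows that
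\begin{align*}
    1&=\Ex\langle A_t\xi,\xi\rangle+\Var\langle a_t,\xi\rangle\\
    &\le\Ex\langle A_t\xi,\xi\rangle+(t^2C_P+t)\,\Ex\|A_t\xi\|_2^2\le(2+tC_P)\,\Ex\langle A_t\xi,\xi\rangle.
\end{align*}
Thus $0\preceq A_t\preceq I$ and $\Ex A_t\succeq2\gamma I$ for $1\le t\le2$.

Substitute $\rho W+\sqrt{1-\rho^2}\,W'$ into the stochastic integral for $M$ and condition on $W$. The integral against $W'$ drops out, leaving
$$U_\rho M=\rho\int_0^2H_t\,dW_t,\qquad H_t=U_\rho A_t.$$
To estimate the adapted matrices $H_t$, realize $W$ as $\rho(W^1+\cdots+W^N)$ with independent Brownian motions $W^j$. Then $NH_t=\Ex[\sum_jA_t(W^j)\mid W]$. For $1\le t\le2$, we have $e^{-A_t}\preceq I-(1-1/e)A_t$. Convexity of the trace exponential and repeated use of the Golden--Thompson inequality give
$$\Ex\tr e^{-NH_t}\le\Ex\tr e^{-\sum_jA_t(W^j)}\le d\,\|\Ex e^{-A_t}\|_{\mathrm{op}}^N\le d\,e^{-2(1-1/e)\gamma N}.$$
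By Markov's inequality, $H_t\succeq\gamma I$ fails with probability at most $d\,e^{-\gamma N/4}$. On that event put $\widetilde H_t=\gamma I$, and otherwise put $\widetilde H_t=H_t$. Let
$$\widetilde M=\rho\int_0^1H_t\,dW_t+\rho\int_1^2\widetilde H_t\,dW_t.$$
Since $\|\widetilde H_t-H_t\|_{\mathrm{op}}\le1$, the It\^o isometry gives $\Ex\|\widetilde M-U_\rho M\|_2\le d\,e^{-\gamma N/8}$.

It remains to compare $\widetilde M$ with a Gaussian. On $[1,2]$, put $Q_t=\gamma\widetilde H_t^{-1}$ and $Q_t'=(I-Q_t^2)^{1/2}$. With a further independent Brownian motion $W''$, define
$$dB_t=Q_t\,dW_t+Q_t'\,dW_t'',\qquad dB_t'=Q_t'\,dW_t-Q_t\,dW_t''.$$
By L\'evy's characterization, $B$ and $B'$ are independent Brownian motions on $[1,2]$, with increments independent of the past at time one. Moreover, $\widetilde H_t\,dW_t=\gamma\,dB_t+\widetilde H_tQ_t'\,dB_t'$. Every bounded function of $G=B_2-B_1$ is a constant plus a stochastic integral against $B$, and hence is orthogonal to the integral against $B'$. Therefore $\Ex[\widetilde M\mid G]=\gamma\rho G$. Jensen's inequality gives $\Ex f(\gamma\rho G)\le\Ex f(\widetilde M)$, and the Lipschitz bound completes the proof.
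\end{proof}

\subsection{The upper bound}

Fix $n\ge1$, and let $N$ be the least integer such that
\begin{equation}\label{eq:choice}
    N\ge3+\log n,\qquad 64n^3Ne^{-\gamma N/8}<1.
\end{equation}
Then $N=O(\log(2n))$. For the rest of this section, set
$$q=N-1,\qquad \rho=N^{-1/2},\qquad R=20\sqrt N/\gamma.$$
These values stay fixed when we pass to sections.

\begin{proposition}\label{prop:step}
Suppose that $1\le\dim K\le n$ and $\Phi(K)\le R^{-q}$. Then there are a nonzero $E\in\latG(\Lambda^*)$ and a point $x\in\pi_E\Lambda\cap\interior\pi_EK$ such that
$$\Phi(K_x)\le e^{2/n}\Phi(K).$$
\end{proposition}
\begin{proof}
Take $E$ and $X$ from Proposition~\ref{prop:projection}. Identify $E$ affinely with $\R^d$ so that $X$ is isotropic. The lattice $\pi_E\Lambda$ becomes a coset $z+\Gamma$.

Let $u_1,\ldots,u_r$ be a basis of a primitive sublattice $\Gamma'\subset\Gamma^*$. By~\eqref{eq:base}, the vector $(\langle u_j,X\rangle)_{j\le r}$ has entropy at least $r\log R$. Its covariance is the Gram matrix of the $u_j$. Gaussians maximize entropy for a given covariance, so
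$$\det\Gamma'\ge\bigl(R/\sqrt{2\pi e}\bigr)^r\ge(R/5)^r.$$
Thus Lemma~\ref{lem:lift} applies to $(R/5)\Gamma$. Let $M$ be as in Lemma~\ref{lem:localization}, and put $Y=M/2$. Since $10/R=\gamma\rho/2$, the two lemmas give, for every convex $\lambda$-Lipschitz function $f$,
\begin{equation}\label{eq:round}
    \inf_{x\in z+\Gamma}f(x)\le\Ex f(\gamma\rho G/2)\le\Ex f(U_\rho Y)+\lambda n\,e^{-\gamma N/8}.
\end{equation}

Each one-dimensional marginal of $X$ has density at most one \cite[Lemma~5.5]{LV}. Its absolute value therefore has mean at least $1/4$, and its positive part has mean at least $1/8$. Hence $P=\pi_EK$ contains the ball of radius $1/8$ about the origin. The vectors $Y$ and $U_\rho Y$ take values in $D=P/2$, and $P$ contains the ball of radius $1/16$ about every point of $D$.

Since $Y=\frac12\Ex[X\mid W]+\frac12\Ex X$, concavity gives $\Ex\Psi_v(K_Y)\ge\Ex\Psi_v(K_X)$ for all $v$. Proposition~\ref{prop:gaussian-hyper} and~\eqref{eq:fibers} now imply
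$$\Ex\,\Phi(K_{U_\rho Y})\le\bPhi(K_Y)\le\bPhi(K_X)\le\Phi(K).$$
Put $\lambda=64nq$ and
$$f(x)=\min_{y\in D}\left(\frac{\Phi(K_y)}{\Phi(K)}+\lambda\|x-y\|_2\right)\qquad(x\in\R^d).$$
This function is convex and $\lambda$-Lipschitz, and $\Ex f(U_\rho Y)\le1$. By~\eqref{eq:choice} and~\eqref{eq:round}, there are $x\in z+\Gamma$ and $y\in D$ with
$$\frac{\Phi(K_y)}{\Phi(K)}+\lambda\|x-y\|_2\le1+\frac1n.$$
In particular, $\theta=16\|x-y\|_2\le1/(2nq)\le1/2$, so $x\in\interior P$. By~\eqref{eq:nearby} and Lemma~\ref{lem:potential},
\begin{equation*}
    \Phi(K_x)\le(1-\theta)^{-q}\Phi(K_y)\le e^{1/n}(1+1/n)\Phi(K)\le e^{2/n}\Phi(K).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of~\eqref{eq:main}]
The lower bound is part of Proposition~\ref{prop:basic}. For the upper bound, we claim that a convex body $K$ in a space of dimension $m\le n$ contains a lattice point whenever
$$\Phi(K)\le e^{-2m/n}R^{-q}.$$
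This is clear for $m=0$. For $m\ge1$, take $E$ and $x$ from Proposition~\ref{prop:step}, and choose $p\in\Lambda$ with $\pi_Ep=x$. The body $(K-p)\cap E^\perp$ is a translate of $K_x$. Its dimension is at most $m-1$, and its potential is at most $e^{-2(m-1)/n}R^{-q}$. By induction, it contains a point $p'\in\Lambda\cap E^\perp$. Then $p+p'\in K\cap\Lambda$, which proves the claim.

Now let $K\subset\R^n$ be arbitrary, and put $t=eR\,\mufl(K,\Lambda)$. For every $z\in\R^n$, Lemma~\ref{lem:potential} and~\eqref{eq:choice} give
$$\Phi(tK-z)\le n\,e^{-q}R^{-q}\le e^{-2}R^{-q}.$$
Thus every translate of $tK$ meets $\Lambda$, and $\mu(K,\Lambda)\le t$. Since $R=O(\sqrt{\log(2n)})$, this is the required bound.
\end{proof}

\section{Difference bodies and Minkowski sums}\label{sec:applications}

The matching examples are due to Lian, Wang, and Xue \cite[Theorem~1.1 and Section~4]{LWX}. For every $n$, they construct a convex body $Q_n\subset\R^n$ with
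\begin{equation}\label{eq:lwx}
    \mu(Q_n,\Z^n)\ge c\sqrt{\log(2n)}\,\mu(Q_n-Q_n,\Z^n),
\end{equation}
where $c>0$ is absolute. If $n$ is a power of two, $Q_n$ is a simplex with integer vertices.

\begin{proof}[Proof of Theorems~\ref{thm:flag} and~\ref{thm:symmetrization}]
Proposition~\ref{prop:basic} gives $\mufl(K)\le4\mu(K-K)$ for every convex body $K$. Together with~\eqref{eq:lwx}, this proves the remaining assertion of Theorem~\ref{thm:flag}. By~\eqref{eq:main} and~\eqref{eq:flag-operations},
$$\frac{C\sqrt{\log(2n)}}{\mu(K_1+\cdots+K_m)}\ge\frac1{\mufl(K_1+\cdots+K_m)}\ge\sum_{j=1}^m\frac1{\mufl(K_j)}\ge\frac14\sum_{j=1}^m\frac1{\mu(K_j-K_j)}.$$
Apply this inequality in a subspace $E\in\latG(\Lambda^*)$ of dimension $i$, and use
$$\mu(\pi_E(K_j-K_j),\pi_E\Lambda)\le\mu_i(K_j-K_j,\Lambda).$$
Taking the infimum over $E$ proves the first inequality in~\eqref{eq:sums}. The second holds because $K_j-K_j$ contains a translate of $K_j$. The case $m=1$, $i=n$, combined with~\eqref{eq:lwx}, gives the order of $C_{\mathrm{sym}}(n)$.
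\end{proof}

The case of simplices has a combinatorial form. It follows from the usual correspondence between abelian Cayley graphs and lattice coverings~\cite{DF}.

\begin{proposition}\label{prop:cayley}
Let $g_1,\ldots,g_n$ generate a finite abelian group. Let $\delta^+$ and $\delta$ be the diameters of the directed and undirected Cayley graphs. Then
$$\delta^+\le C\sqrt{\log(2n)}\,(\delta+n),$$
and the order of the factor $\sqrt{\log(2n)}$ cannot be reduced.
\end{proposition}
\begin{proof}
Let $\Lambda\subset\Z^n$ be the lattice of relations among the generators. Put $\Delta=\conv\{0,e_1,\ldots,e_n\}$ and $B_1^n=\conv\{\pm e_1,\ldots,\pm e_n\}$. Rounding real points to integer points gives
$$\delta^+\le\mu(\Delta,\Lambda)\le\delta^++n,\qquad \delta\le\mu(B_1^n,\Lambda)\le\delta+n/2.$$
Since $B_1^n\subset\Delta-\Delta\subset2B_1^n$, the bound follows from Theorem~\ref{thm:symmetrization}. If $n$ is a power of two, map $Q_n$ affinely onto $\Delta$. The linear part sends $\Z^n$ to a rational lattice, and arbitrarily large integer multiples of that lattice lie in $\Z^n$. For these multiples, \eqref{eq:lwx} gives $\delta^+\ge(c/3)\sqrt{\log(2n)}\,(\delta+n)$.
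\end{proof}

Entropy controls the densities of the projections only on average. The uniform distribution on a fundamental domain satisfies the corresponding bounds at almost every point. We do not know whether these stronger bounds characterize covering up to an absolute dilation.

\begin{question}
Suppose that $X$ takes values in $K$ and that, for every nonzero $E\in\latG(\Lambda^*)$, the density of $\pi_EX$ with respect to Euclidean volume is at most $1/\det(\pi_E\Lambda)$. Is $\mu(K,\Lambda)$ bounded by an absolute constant?
\end{question}

Under this hypothesis, Theorem~\ref{thm:flag} gives $\mu(K,\Lambda)\le C\sqrt{\log(2n)}$.

\end{document}
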